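\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DF}{\mathcal{D}F}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\gr}{\operatorname{gr}}

\title{Refined blowups and the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Refined blowups were introduced by Kaledin and Kuznetsov in
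\cite{KK}. Their theorem embeds the perfect complexes on a scheme
into a category built from the derived category of a blowup and
finitely many copies of the derived category of its center. We give
a short proof based on one filtered Koszul complex. The embedding is
obtained without using the blowup or its cohomology, and the same
complex produces the semiorthogonal decomposition.
\end{abstract}

\section*{Introduction.}

One way to study a singular variety $X$ is to embed its category
$\D^{pf}(X)$ of perfect complexes into a triangulated category
assembled from derived categories of smooth varieties. The first
thing to try is the pullback along a resolution $f:Y \to X$, but this
is fully faithful only when $Rf_*\calo_Y \cong \calo_X$. Kuznetsov
and Lunts \cite{KL} showed that in characteristic $0$ the defect can
always be repaired, by adding copies of the derived categories of the
centers of the blowups that make up $f$. De Deyn \cite{DD} later gave
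another construction, using schemes with finite filtrations. Both
constructions proceed by gluing DG categories.

For a single blowup $Y$, with center $Z$ cut out by an ideal $\I$,
Kaledin and Kuznetsov \cite{KK} found a more direct recipe. They take
the derived category $\DF$ of sheaves with a filtration compatible
with the powers of $\I$, and divide it by a subcategory $\T_n$ of
torsion objects depending on an integer $n$. They prove that the
quotient decomposes into $\D^b(Y)$ and $n$ copies of $\D^b(Z)$, and
that it contains $\D^{pf}(X)$ once $n$ is large.

The heart of this theorem is that for large $n$ there are no nonzero
maps from $\T_n$ to perfect complexes. In \cite{KK} this is proved by
way of $Y$. One replaces filtered sheaves with graded modules over
the extended Rees algebra, invokes the derived form of Serre's
theorem together with its semiorthogonal decomposition \cite{O},
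lifts the derived direct image to a right-adjoint functor $\D^b(Y)
\to \DF$, proves a projection formula for it, and studies the cone of
the adjunction map. Related decompositions for graded rings have
since been obtained by Yeung \cite{Y} by means of \v{C}ech complexes
and local cohomology.

\medskip

We show that all of these steps can be dropped.

\medskip

The Koszul complex of a set of generators of $\I$, suitably filtered,
gives a functor $K:\DF \to \DF$ with a natural map $K(M) \to M$. If
$N$ is annihilated by $\I$, the Koszul differential of $N$ is zero,
so $K(N) \to N$ splits. Hence \emph{every map $N \to M$ factors
through $K(M)$}. On the other hand, the deep terms of the filtration
on $K(M)$ are acyclic, by the Hilbert basis theorem. These two facts
give the required vanishing, and an induction along $K(M)$ gives the
decomposition. The scheme $Y$ enters only when we identify one of the
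components with $\D^b(Y)$, and there the underived direct image and
Serre's classical theorems on coherent sheaves are enough.

The ingredients are old, and our contribution is to apply them to
this theorem. The filtration on the Koszul complex, with the
acyclicity of its deep terms, comes from Serre's treatment of
multiplicities \cite[Ch.~IV, A.3]{S2}. That Koszul complexes detect
orthogonality to torsion modules is well known in commutative
algebra, see \cite{DG,FI}. The induction is the one commonly used to
generate the derived category of a projective space by line
bundles. Two formal statements, Lemmas~\ref{rho.le} and~\ref{Z.le},
rest on the same adjunctions as in \cite{KK}; we prove them in full.

The definitions and the theorem are in Section~\ref{st}, and the
proof is completed in Section~\ref{pf}. The hypotheses are those of
\cite{KK}, and no result of that paper is assumed. Two closing
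remarks recover its effective bound on $n$.

\section{Statements.}\label{st}

Throughout, $X$ is a Noetherian scheme on which every coherent sheaf
is a quotient of a vector bundle, and $Z \subset X$ is a closed
subscheme with ideal sheaf $\I$. We put $\A_\bullet = \bigoplus_{m
\geq 0}\I^m$, and let $f:Y = \Proj\A_\bullet \to X$ be the
blowup. The symbol $\D^b(-)$ denotes the bounded derived category of
coherent sheaves.

For a triangulated subcategory $\T$ of a triangulated category $\D$,
let $\T^\perp$ consist of the objects $M$ with $\Hom(\T,M) = 0$. We
write $\D = \langle \D_1,\dots,\D_k \rangle$, and speak of a
semiorthogonal decomposition, if the full triangulated subcategories
$\D_i$ generate $\D$ and $\D_i \subset \D_j^\perp$ for $i < j$. We
need two elementary facts on localization \cite[Ch.~II, \S 2]{V}.
\begin{itemize}
\item[(L1)] If $M \in \T^\perp$, then $\Hom_{\D}(N,M) =
  \Hom_{\D/\T}(N,M)$ for all $N$. In particular, $\D = \langle
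  \D_1,\dots,\D_k \rangle$ implies $\D/\D_k \cong \langle
  \D_1,\dots,\D_{k-1} \rangle$.
\item[(L2)] If every object of a triangulated homotopy category of
  complexes receives a quasiisomorphism from an object of a given
  full triangulated subcategory, then the two categories become
  equivalent after inverting quasiisomorphisms.
\end{itemize}

\begin{defn}
A \emph{filtered sheaf} is a coherent sheaf $M$ on $X$ with coherent
subsheaves $M = F^0M \supset F^1M \supset \dots$ such that $\I \cdot
F^mM \subset F^{m+1}M$ for all $m$, with equality for $m \gg 0$. A
\emph{filtered complex} is a bounded complex of filtered sheaves and
filtration-preserving maps.
\end{defn}

Equality for $m \gg 0$ means exactly that the \emph{Rees module}
$\bigoplus_{m \geq 0}F^mM$ is locally finitely generated over
$\A_\bullet$. A map of filtered complexes is a \emph{filtered
quasiisomorphism} if it is a quasiisomorphism on $F^m$ for every $m
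\geq 0$. Inverting these maps in the homotopy category gives a
triangulated category $\DF$.\footnote{This is $\DF^b(\A)$ of
\cite{KK}, the derived category of the exact category of filtered
sheaves. The explicit description in \cite[Section~1]{KK} mentions
only the associated graded quotients. The condition on $F^0$ has to
be understood as well, as it is in the description by Rees modules in
\cite[Section~2]{KK}; otherwise sheaves supported away from $Z$ would
become zero.} A short sequence of filtered complexes that is exact on
every $F^m$ gives a distinguished triangle. Functors that preserve
(filtered) quasiisomorphisms descend to derived categories, and so do
natural maps and adjunctions between them.

For a bounded complex $E$ of vector bundles and a filtered complex
$M$, we filter $E \otimes M$ by $E \otimes F^mM$. Let $\A$ be
$\calo_X$ with the filtration $F^m\A = \I^m$, and set $\rho(E) = E
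\otimes \A$. A bounded complex of coherent sheaves that is perfect
receives a quasiisomorphism from some such $E$: truncate a locally
free resolution far enough to the left. Thus by (L2) we obtain a
functor $\rho:\D^{pf}(X) \to \DF$.

\begin{lemma}\label{rho.le}
The functor $\rho$ is full and faithful.
\end{lemma}

\begin{proof}
It is faithful because $F^0 \circ \rho$ is the inclusion $\D^{pf}(X)
\subset \D^b(X)$. Write a morphism $\rho(E) \to \rho(E')$ as
$gq^{-1}$, with a filtered quasiisomorphism $q:M \to \rho(E)$ and a
filtered chain map $g:M \to \rho(E')$. Since $F^0M$ is perfect, it
receives a quasiisomorphism from a bounded complex $P$ of vector
bundles. Since $\I^mM \subset F^mM$, this is a filtered map
$h:\rho(P) \to M$. Then $qh = \rho(a)$ and $gh = \rho(b)$ for a
quasiisomorphism $a:P \to E$ and a chain map $b:P \to E'$, so that
$gq^{-1} = \rho(ba^{-1})$.
\end{proof}

For $n \geq 0$, define the twists $M(n)$ and $M(-n)$ of a filtered
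complex $M$ by
$$
F^m(M(n)) = F^{m+n}M, \qquad F^m(M(-n)) = F^{\max(m-n,0)}M,
\qquad m \geq 0.
$$
Note that the complex underlying $M(n)$ is $F^nM$. Both twists
preserve filtered quasiisomorphisms, and the identities
\begin{equation}\label{tw}
\Hom(N(-n),M) = \Hom(N,M(n)), \qquad N(-n)(n) = N
\end{equation}
hold for filtered sheaves, hence also in $\DF$. In particular, $N
\mapsto N(-n)$ is fully faithful on $\DF$.

Call $M \in \DF$ \emph{torsion} if $M(k) \cong 0$ for some $k \geq
0$, that is, if $F^mM$ is acyclic for all $m \geq k$. Then $M \cong
M/F^kM$, so up to isomorphism the torsion objects are the complexes
whose filtration reaches zero. Let $\T \subset \DF$ be the full
subcategory of torsion objects, and let $\T_n \subset \T$ consist of
those isomorphic to a complex $M$ with $F^nM = M$. This equation says
that $M = M(n)(-n)$, so $\T_n$ is the essential image of $\T$ under
the twist by $-n$.

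\begin{defn}[\cite{KK}]
The \emph{$n$-refined blowup} is the category $\Bl_n(X,Z) =
\DF/\T_n$. We write $\rho_n:\D^{pf}(X) \to \Bl_n(X,Z)$ for the
functor induced by $\rho$.
\end{defn}

Our tool for studying it is the following. Choose a vector bundle $V$
and a surjection $s:V \to \I$, and regard $s$ as a section of $\I
\cdot V^* \subset V^*$. The \emph{Koszul complex} $K(M)$ of a
filtered complex $M$ is the total complex of
\begin{equation}\label{kos}
M \xrightarrow{\ s \wedge\ } V^* \otimes M(1)
\xrightarrow{\ s \wedge\ } \Lambda^2V^* \otimes M(2)
\xrightarrow{\ s \wedge\ } \cdots,
\end{equation}
with $\Lambda^pV^*$ placed in degree $p$. There are finitely many
terms, and the maps are well defined and filtered because the
coefficients of $s$ lie in $\I$. Each term preserves filtered
quasiisomorphisms, so $K$ is a functor $\DF \to \DF$. Projection onto
the first term is a natural map $\pi_M:K(M) \to M$. For $n \geq 0$
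and a bounded complex $E$ of vector bundles, the definition gives
\begin{equation}\label{comm}
K(M(n)) = K(M)(n), \qquad K(E \otimes M) \cong E \otimes K(M).
\end{equation}

\begin{lemma}\label{K.le}
Let $M$ be a filtered complex, and let $n \geq 0$.
\begin{enumerate}
\item[\rm (i)] The complex $K(M)$ is torsion.
\item[\rm (ii)] If $K(M)(n) \cong 0$, then $M \in \T_n^\perp$.
\item[\rm (iii)] We have $\DF = \langle \T^\perp,\T \rangle$.
\end{enumerate}
\end{lemma}

Lemmas~\ref{rho.le} and~\ref{K.le} are all that is needed for the
embedding of $\D^{pf}(X)$. The next two lemmas describe the pieces of
the target category.

\begin{lemma}\label{Y.le}
Sending a filtered sheaf $M$ to the sheaf $\wt{M}$ on $Y$ associated
with its Rees module induces an equivalence $\DF/\T \cong \D^b(Y)$.
\end{lemma}

\begin{lemma}\label{Z.le}
We have $\T_n = \langle \D^b(Z),\T_{n+1} \rangle$ for every $n \geq
0$.
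\end{lemma}

By Lemma~\ref{K.le}(i), there is a least integer $n_0 \geq 0$ such
that the complex
\begin{equation}\label{Km}
F^mK(\A) = \left[\, \I^m \to V^* \otimes \I^{m+1} \to \Lambda^2V^*
\otimes \I^{m+2} \to \cdots \,\right]
\end{equation}
is acyclic for all $m \geq n_0$. Here is the theorem of Kaledin and
Kuznetsov, namely \cite[Proposition~1.8]{KK} and the decomposition
that accompanies it.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[\rm (i)] The functor $\rho_n:\D^{pf}(X) \to \Bl_n(X,Z)$ is
  fully faithful for all $n \geq n_0$.
\item[\rm (ii)] For all $n \geq 0$, there is a semiorthogonal
  decomposition
$$
\Bl_n(X,Z) = \langle \D^b(Y),
\underbrace{\D^b(Z),\dots,\D^b(Z)}_{n} \rangle.
$$
\end{enumerate}
\end{theorem}

Since $\wt{\rho(E)} = f^*E$, the functor $\rho_0$ is the derived
pullback to $Y$. We will see in Remarks~\ref{bound.rem}
and~\ref{sharp.rem} that $n_0$ agrees with the bound given in
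\cite{KK} and cannot be lowered.

\section{Proofs.}\label{pf}

\begin{proof}[Proof of Lemma~\ref{K.le}]
(i) Since $X$ is quasicompact, we may assume that it is affine. The
algebra $\A_\bullet$ is then Noetherian, so the cohomology $H =
\bigoplus_m H^\bullet(F^mK(M))$ is a finitely generated graded
$\A_\bullet$-module. For a section $v$ of $V$, contraction with $v$
gives maps
$$
\iota_v:\Lambda^{p+1}V^* \otimes F^{m+p+1}M \to
\Lambda^pV^* \otimes F^{m+p+1}M,
$$
which form a map $F^mK(M) \to F^{m+1}K(M)$ of cohomological degree
$-1$. It satisfies the usual identity $d\iota_v + \iota_vd =
s(v)$. As $s$ is surjective, $\A_1 = \I$ annihilates $H$. Being
finitely generated, $H$ is therefore concentrated in finitely many
degrees $m$.

\smallskip

(ii) By \eqref{tw} and \eqref{comm}, we may replace $M$ with $M(n)$
and assume that $n = 0$, so that $K(M) \cong 0$. We must show that
$\Hom(N,M) = 0$ for every filtered complex $N$ whose filtration
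reaches zero. Such an $N$ is a finite iterated extension of the
complexes $F^jN/F^{j+1}N$ with their induced filtrations, so we may
assume that $\I N = 0$. Then the maps $s \wedge$ in $K(N)$ vanish,
and $\pi_N$ has a section $\sigma$. For any morphism $\varphi:N \to
M$ in $\DF$, naturality of $\pi$ gives
$$
\varphi = \varphi \circ \pi_N \circ \sigma
        = \pi_M \circ K(\varphi) \circ \sigma.
$$
Thus $\varphi$ factors through $K(M) \cong 0$.

\smallskip

(iii) Let $\D' \subset \DF$ be the triangulated subcategory generated
by $\T$ and $\T^\perp$. By (i), any $M$ satisfies $K(M)(n) \cong 0$
for some $n \geq 0$. We prove that $M \in \D'$ by induction on $n$;
the case $n = 0$ is (ii). Let $n \geq 1$. By \eqref{comm}, the terms
$M_p = \Lambda^pV^* \otimes M(p)$, $p \geq 1$, of \eqref{kos} satisfy
$K(M_p)(n-1) \cong 0$, so they lie in $\D'$. Hence so does the kernel
of $\pi_M$, an iterated extension of their shifts. Since $K(M) \in
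\T$, the triangle $\ker\pi_M \to K(M) \to M$ shows that $M \in \D'$.
\end{proof}

For the next proof we recall Serre's theorems \cite{S1} in their
relative form \cite[II, \S\S 3.2--3.4 and III, \S\S 2.2--2.3]{EGA}.
\begin{itemize}
\item[(S1)] Passing to the associated sheaf, $N_\bullet \mapsto
  \wt{N}$, is an exact functor from locally finitely generated graded
  $\A_\bullet$-modules to $\Coh(Y)$. It commutes with twists and
  kills modules that vanish in large degrees. The natural map $N_m
  \to f_*\wt{N}(m)$ is an isomorphism for $m \gg 0$.
\item[(S2)] For $G \in \Coh(Y)$, the module $\bigoplus_{m \geq
  0}f_*G(m)$ is locally finitely generated, and its associated sheaf
  is naturally isomorphic to $G$. For $m \gg 0$, the map $f^*f_*G(m)
  \to G(m)$ is surjective, and $R^qf_*G(m) = 0$ for all $q > 0$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{Y.le}]
By (S1), $M \mapsto \wt{M}$ takes torsion complexes to acyclic ones,
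so it induces a functor $\DF/\T \to \D^b(Y)$. We write down its
inverse.

The sheaf $\calo_Y(1)$ is the invertible ideal $\I\calo_Y \subset
\calo_Y$. Let $\C \subset \Coh(Y)$ be the full subcategory of sheaves
$G$ for which the resulting map $G(1) \to G$ is injective. It
contains vector bundles and their coherent subsheaves. By (S2) and
our assumption on $X$, every coherent sheaf on $Y$ is a quotient of a
vector bundle. So a bounded complex $G$ on $Y$, lying in degrees
$\geq a$, has a left resolution $P \to G$ by vector bundles. The
canonical truncation $\tau_{\geq a-1}P$ is still a resolution of $G$,
and its leftmost term embeds into $P^a$. By (L2), $\D^b(Y)$ is
therefore obtained from bounded complexes in $\C$ by inverting
quasiisomorphisms.

For $G \in \C$, let $\Gamma(G)$ be $f_*G$ filtered by its subsheaves
$f_*G(m)$. By (S2) this is a filtered sheaf, and $\wt{\Gamma(G)}
\cong G$. If $G$ is a bounded acyclic complex in $\C$, then for $m
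\gg 0$ the terms of $G(m)$ have no higher direct images, so $f_*G(m)$
is acyclic. That is, $\Gamma(G)$ is torsion. Hence $\Gamma$, applied
termwise, induces a functor $\D^b(Y) \to \DF/\T$.

Finally, for a filtered sheaf $M$, the map $\wt{M}(1) \to \wt{M}$ is
the one associated with the inclusions $F^{m+1}M \subset F^mM$. So
$\wt{M} \in \C$, and by naturality the maps $F^mM \to f_*\wt{M}(m)$
form a filtered map $M \to \Gamma(\wt{M})$. By (S1) it is bijective
on $F^m$ for $m \gg 0$. For a filtered complex $M$, this natural map
thus has torsion cone and is invertible in $\DF/\T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Z.le}]
Twisting by $-n$ reduces us to $n = 0$. For $G \in \Coh(Z)$, let
$i(G)$ be $G$ regarded as a filtered sheaf on $X$ with $F^1 = 0$. The
functor $i$ has the left adjoint $\gr^0M = M/F^1M$, and $\gr^0 \circ
i$ is the identity. Both functors descend to derived categories, so
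$i:\D^b(Z) \to \T$ is fully faithful. Since $\gr^0$ kills $\T_1$, the
image of $i$ lies in $\T_1^\perp$. The exact sequences
$$
0 \to M(1)(-1) \to M \to i(\gr^0M) \to 0, \qquad M \in \T,
$$
show that this image and $\T_1$ generate $\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) For $n \geq n_0$ and any bounded complex $E$ of vector bundles,
\eqref{comm} gives $K(\rho(E))(n) \cong E \otimes K(\A)(n) \cong
0$. So $\rho(E) \in \T_n^\perp$ by Lemma~\ref{K.le}(ii), and the
claim follows from Lemma~\ref{rho.le} and (L1).

(ii) By Lemma~\ref{K.le}(iii) and Lemma~\ref{Y.le}, we have $\DF =
\langle \T^\perp,\T \rangle$ with $\T^\perp \cong \DF/\T \cong
\D^b(Y)$. Applying Lemma~\ref{Z.le} $n$ times, we get
$$
\DF = \langle \D^b(Y),\D^b(Z),\dots,\D^b(Z),\T_n \rangle,
$$
and we divide by $\T_n$ using (L1).
\end{proof}

The proof of the theorem is complete. The two remarks below compare
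$n_0$ with the bound in \cite[Remark~2.2]{KK}.

\begin{remark}\label{bound.rem}
Let $(*_m)$ be the condition that the natural map $\I^m \to
Rf_*\calo_Y(m)$ is an isomorphism. Then \emph{$n \geq n_0$ if and
only if $(*_m)$ holds for all $m \geq n$}. This is the bound of
\cite{KK}; in particular, $n_0$ does not depend on $V$ or $s$.

Indeed, $s$ induces a surjection $f^*V \to \calo_Y(1)$, so the Koszul
complex
$$
0 \to \calo_Y(m) \to f^*V^* \otimes \calo_Y(m+1) \to
f^*\Lambda^2V^* \otimes \calo_Y(m+2) \to \cdots
$$
is exact. If $(*_j)$ holds for all $j > m$, this is an $f_*$-acyclic
resolution of $\calo_Y(m)$, and $Rf_*\calo_Y(m)$ is computed by the
complex \eqref{Km} with its first term removed. In that case
\eqref{Km} is acyclic exactly when $(*_m)$ holds. Since $(*_m)$ holds
for $m \gg 0$ by (S1) and (S2), the claim follows by descending
induction on $m$.
\end{remark}

\begin{remark}\label{sharp.rem}
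The bound is sharp: \emph{if $n = n_0 - 1 \geq 0$, then $\rho_n$ is
not fully faithful}. To see this, let $N = K(\A(n))(-n) \in \T_n$,
and let $L$ be the cone of the map $N \to \A$ adjoint to
$\pi_{\A(n)}$. Then $L(n)$ is an iterated extension of shifts of the
objects $\Lambda^pV^* \otimes \A(n+p)$, $p \geq 1$, which lie in
$\T^\perp$ by Lemma~\ref{K.le}(ii). So $L \in \T_n^\perp$, and $\A
\to L$ is invertible in $\Bl_n(X,Z)$. If $\rho_n$ were fully
faithful, then by (L1) and Lemma~\ref{rho.le} the map
$\Hom_{\DF}(\rho(E),\A) \to \Hom_{\DF}(\rho(E),L)$ would be bijective
for all $E \in \D^{pf}(X)$, and all the groups
$\Hom_{\DF}(\rho(E),N)$ would vanish. But $F^0N = F^nK(\A)$ has
nonzero cohomology in some degree $p$, and a vector bundle $P$
mapping onto the cocycles of that degree gives a nonzero morphism
$\rho(P[-p]) \to N$.

This is the sense in which the bound is necessary; an isolated
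smaller value of $n$ may still work. For instance, on the affine
plane the ideal $\I = (x^4,x^3y,xy^3,y^4)$ has $\I^2 = (x,y)^8$. So
$Y$ is the blowup of the origin and $\rho_0$ is fully faithful,
although $f_*\calo_Y(1) = (x,y)^4 \neq \I$.
\end{remark}

\end{document}
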